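\documentclass{amsart}
\usepackage{times}
\usepackage{amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\| #1 \|_\infty}
\newcommand{\expr}[1]{\left( #1 \right)}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Boundary Harnack inequality for singular jump kernels]{Boundary Harnack inequality for stable processes with singular jump kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

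\begin{abstract}
We characterize the uniform domains in which the boundary Harnack inequality holds for a symmetric Markov process of order $\alpha$ on a $d$-set. No pointwise bounds on the jump kernel are assumed, and the interior Harnack inequality may fail. The result covers all nondegenerate symmetric stable L{\'e}vy processes, as well as stable processes on products of Sierpi{\'n}ski triangles. It yields H{\"o}lder continuity of ratios of harmonic functions and the Martin representation. For a stable L{\'e}vy process, the inequality holds in a circular cone if and only if the L{\'e}vy measure charges that cone, and in all Lipschitz domains if and only if the L{\'e}vy measure has full support.
\end{abstract}

\maketitle

\section{Introduction and main theorems}
\label{sec:intro}

The boundary Harnack inequality says that nonnegative harmonic functions which vanish near a piece of the boundary decay there at a common rate. For the isotropic $\alpha$-stable L{\'e}vy process it was proved by Bogdan~\cite{b97} in Lipschitz domains and extended to all open sets in~\cite{sw99, bkk08}. Kaleta and Kwa{\'s}nicki~\cite{kk10} obtained it on the Sierpi{\'n}ski triangle for $\alpha \in (0, 1)$. The restriction on $\alpha$ was lifted in~\cite{bkk15}, and Cao and Chen~\cite{cc24} have since treated arbitrary open sets for a wide class of jump processes on metric measure spaces; see also~\cite{cw23, rs19}. These results share one hypothesis: the intensity of jumps into a distant set is the same, up to a constant factor, from all points of a small ball.

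This hypothesis excludes many basic processes. A pair of independent stable processes, on $\R$ or on the Sierpi{\'n}ski triangle, changes only one coordinate at each jump. More generally, a symmetric stable L{\'e}vy process may have any finite symmetric measure on the sphere as its spectral measure, and then even the interior Harnack inequality can fail~\cite{bc10, bs07}. The boundary Harnack inequality for anisotropic stable processes was raised as a topic for study in~\cite{bs07}. As far as we know, for general spectral measures the boundary behavior is understood only in smooth or nearly flat domains, where one can compare with a half-space~\cite{chz25, rs16, rw23}. Beyond that, Ros-Oton and Weidner~\cite{rw23} proved a version for monotone solutions outside convex cones, when the spectral measure has a density in $L^p$ with $p > d / \alpha$. Our main result is a necessary and sufficient condition in uniform domains, for a class of processes containing all these examples.

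Let $(F, \varrho)$ be a metric space with compact closed balls, and let $\mu$ be a Borel measure with $c_0^{-1} r^d \le \mu(B(x, r)) \le c_0 r^d$ for all $x \in F$ and $r > 0$. Let $\alpha > 0$. We say that a conservative $\mu$-symmetric Feller process $(X_t)$ on $F$ is \emph{of order $\alpha$} if it has a transition density such that
\begin{align}
\label{eq:density}
  p_t(x, y) & \le c_0 \, t^{-d/\alpha} \quad \text{for all } x, y \, , &
  p_t(x, y) & \ge c_0^{-1} \, t^{-d/\alpha} \quad \text{if } c_0 \, \varrho(x, y) \le t^{1/\alpha} \, ,
\end{align}
and
\begin{align}
\label{eq:tail}
  c_0^{-1} \, t \, r^{-\alpha} \le \pr^x(\varrho(x, X_t) \ge r) & \le c_0 \, t \, r^{-\alpha} \, , & 0 < t \le r^\alpha \, .
\end{align}
Condition~\eqref{eq:tail} prescribes how often long jumps occur, but not where they land.

We write $\norm{f} = \sup_F |f|$, and $\avg{g}_E$ for the $\mu$-average of $g$ over $E$. We say that the \emph{boundary Harnack inequality} holds in an open set $D$ if there are $C, K \ge 1$ and $r_1 > 0$ with the following property. Whenever $\xi \in \overline{D}$, $0 < r \le r_1$, and $f, g$ are bounded nonnegative functions, regular harmonic in $D \cap B(\xi, K r)$ and equal to zero on $B(\xi, K r) \setminus D$, we have
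\begin{align}
\label{eq:bhi}
  \frac{f(x)}{\norm{f}} & \le C \, \frac{g(x)}{\avg{g}_{B(\xi, r)}} \, , & x \in D \cap B(\xi, r) \, ,
\end{align}
provided the denominators are nonzero. The classical form $f(x) / g(x) \le C f(y) / g(y)$ contains the interior Harnack inequality, so it is false in this generality. For balls inside $D$, \eqref{eq:bhi} reduces to the weak Harnack inequality, which always holds.

Below, $\tau_U$ is the first exit time from $U$, and $\delta(x) = \dist(x, D^c)$. Fat sets and uniform domains are defined in Section~\ref{sec:pre}. Bounded Lipschitz domains are uniform.

\begin{theorem}
\label{th:bhi}
Let $(X_t)$ be a process of order $\alpha$ and let $D$ be a uniform domain. The boundary Harnack inequality holds in $D$ if and only if there are $\beta \in (0, \alpha)$ and $c, r_1 > 0$ such that
\begin{align}
\label{eq:criterion}
  \ex^x \tau_{D \cap B(x, r)} & \ge c \, \delta(x)^\beta \, r^{\alpha - \beta} \, , & x \in D \, , \; \delta(x) \le r \le r_1 \, .
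\end{align}
\end{theorem}

With $\beta = \alpha$, estimate~\eqref{eq:criterion} is true in every open set. The criterion thus asks for some power gain over the trivial bound. It also determines the structure of harmonic functions.

\begin{theorem}
\label{th:structure}
Suppose that the equivalent conditions of Theorem~\ref{th:bhi} hold.

\textup{(i)} There are $\gamma > 0$ and $C, K, r_1$ such that for $f, g$ as in~\eqref{eq:bhi},
\begin{align*}
  \abs{\frac{f(x)}{g(x)} - \frac{f(y)}{g(y)}} & \le C \, \frac{\norm{f} \norm{g}}{\avg{g}_{B(\xi, r)}^2} \expr{\frac{\varrho(x, y)}{r}}^\gamma , & x, y \in D \cap B(\xi, r) \, .
\end{align*}

\textup{(ii)} Let $D$ be bounded, with Green function $G_D$. For every $\xi \in \partial D$ the functions $G_D(y, \cdot) / \ex^y \tau_D$ converge in $L^1(D)$ as $y \to \xi$. The limits have versions $M(\cdot, \xi)$ such that the formula
\begin{align*}
  h(x) & = \int_{\partial D} M(x, \xi) \, m(d\xi) \, , & x \in D \, ,
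\end{align*}
is a bijection between finite measures $m$ on $\partial D$ and functions $h : F \to [0, \infty]$ which are harmonic in $D$, finite almost everywhere, and zero off $D$.
\end{theorem}

Infinite values are allowed because the Green function can be infinite off the diagonal. For the isotropic process the representation goes back to~\cite{b99, cs98}. For stable L{\'e}vy processes the criterion can be made geometric. By a circular cone we mean a set $\set{x : x \cdot e > |x| \cos \omega}$ with $|e| = 1$ and $0 < \omega < \frac{\pi}{2}$.

\begin{theorem}
\label{th:stable}
Let $(X_t)$ be a symmetric $\alpha$-stable L{\'e}vy process in $\R^d$, $d \ge 2$, $0 < \alpha < 2$, whose L{\'e}vy measure $\nu$ is not concentrated on a hyperplane.

\textup{(i)} Let $D$ be uniform. Suppose there are $R > 0$ and finitely many open cones $\Gamma_j$ with $\nu(\Gamma_j) > 0$, such that for each $y \in D$ one of the sets $(y + \Gamma_j) \cap B(y, R)$ lies in $D$. Then the boundary Harnack inequality holds in $D$.

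\textup{(ii)} Let $D$ be uniform. If $D$ coincides near a point $\xi$ with $\xi + \Gamma$, where $\Gamma$ is a circular cone with $\nu(\Gamma) = 0$, then the boundary Harnack inequality fails in $D$.

\textup{(iii)} The boundary Harnack inequality holds in all bounded Lipschitz domains if and only if $\supp \nu = \R^d$. In that case~\eqref{eq:bhi} holds, with $K = 4$ and $C = C(\nu, \kappa)$, for every open set $D$ and every $r > 0$ such that $D \cap B(\xi, r)$ contains a ball of radius $\kappa r$. Moreover, the conclusions of Theorem~\ref{th:structure} then hold for all fat open sets.
\end{theorem}

For example, take two independent stable processes on $\R$. The inequality fails in a square with sides parallel to the axes, and holds in every other square. On the Sierpi{\'n}ski triangle the answer is different: the inequality holds in the product of two cells when $\alpha > 2 \log_2 \frac{5}{3} \approx 1.474$ (Proposition~\ref{prop:triangles}). We do not treat nonsymmetric processes, and we do not describe the Martin boundary when~\eqref{eq:criterion} fails.

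The closest precedent for Theorem~\ref{th:bhi} is the work of Chen and Wang~\cite{cw23}, who gave a necessary and sufficient condition under comparability of the jump kernel and found the critical cone for Brownian motion with jumps. The threshold $\beta < \alpha$ is the analogue of the threshold $\beta < 2$ that appears there and in the work of Allen and Shahgholian~\cite{as19} on the Poisson equation.

As in~\cite{bkk08, kk10}, we compare every harmonic function with the mean exit time. The proof in~\cite{kk10} has two ingredients: a cutoff function, and a bound for the supremum of a harmonic function by its weighted integral. We replace the first by a good-$\lambda$ argument in the style of~\cite{bu73}. The second is false for singular kernels. Instead, we deduce from~\eqref{eq:criterion} a Hopf lemma with exponent below $\alpha$, and improve it to a sharp lower bound by the box method of~\cite{bb90, a01}. The supremum is estimated afterwards, on all scales simultaneously, and the gap $\alpha - \beta$ allows us to absorb the contribution of long jumps.

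Section~\ref{sec:pre} contains definitions and basic estimates. Theorems~\ref{th:bhi}, \ref{th:structure} and~\ref{th:stable} are proved in Sections~\ref{sec:harmonic}, \ref{sec:structure} and~\ref{sec:examples}, respectively.

\section{Preliminaries}
\label{sec:pre}

Throughout, $(X_t)$ is a process of order $\alpha$. The letters $c, C$ denote positive constants which may change from line to line. Unless stated otherwise, they depend only on $c_0$, $d$, $\alpha$, the constant $\kappa$ of Definition~\ref{def:domain}, and the constants in whichever of~\eqref{eq:bhi}, \eqref{eq:criterion} is assumed. A radius is called \emph{small} if it is below a threshold depending only on these data and on $r_0, r_1$.

\medskip

\noindent\textit{1. Processes.}
Conditions~\eqref{eq:density} and~\eqref{eq:tail} hold for the processes of Theorem~\ref{th:stable}. This follows by scaling, because $X_1$ has a bounded continuous density which is positive at the origin, and $\pr^0(|X_1| \ge r)$ is comparable to $r^{-\alpha}$ for $r \ge 1$. They also hold whenever $p_t(x, y)$ is comparable to $\min(t^{-d/\alpha}, t \varrho(x, y)^{-d - \alpha})$. By~\cite{bss03}, this is the case for the $\alpha$-stable process of~\cite{kk10} on the infinite Sierpi{\'n}ski triangle, for all $0 < \alpha < d_w = \log_2 5$. Both conditions pass to independent products with the maximum metric, and they depend on $p_t$ only up to a bounded factor. Hence they hold for the singular kernels with measurable coefficients of~\cite{kkk22}, whose heat kernels are comparable to products of one-dimensional ones.

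For open $U$ let $\tau_U = \inf \set{t \ge 0 : X_t \notin U}$, and
\begin{align*}
  P^U_t \varphi(x) & = \ex^x(\varphi(X_t) \, ; \, t < \tau_U) \, , &
  G_U \varphi & = \int_0^\infty P^U_t \varphi \, dt \, , &
  s_U(x) & = \ex^x \tau_U \, .
\end{align*}
The operators $P^U_t$ and $G_U$ are symmetric and have absolutely continuous kernels, and $(P^U_t)$ is strongly continuous on $L^1(U)$. By~\eqref{eq:density}, $\pr^x(X_t \in B(\xi, r)) \le \frac{1}{2}$ for $t = C r^\alpha$. The Markov property then gives
\begin{align}
\label{eq:time:upper}
  s_U & \le C r^\alpha & \text{if } U \sub B(\xi, r) \, .
\end{align}

\medskip

\noindent\textit{2. Harmonic functions.}
We write $V \Subset U$ if $\overline{V}$ is a compact subset of $U$.

\begin{definition}
\label{def:harmonic}
Let $U$ be open and bounded. A function $f : F \to [0, \infty]$ is \emph{regular harmonic} in $U$ if $f(x) = \ex^x f(X(\tau_U))$ for $x \in U$. It is \emph{harmonic} in $U$ if it is regular harmonic in each open $V \Subset U$. It is \emph{superharmonic} in $U$ if $\ex^x f(X_\sigma) \le f(x)$ for all $x \in U$ and all stopping times $\sigma \le \tau_U$. For a bounded real function $f$ we write $|L f| \le a$ in $U$ if $|\ex^x f(X_\sigma) - f(x)| \le a \, \ex^x \sigma$ for all such $x$ and $\sigma$.
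\end{definition}

Superharmonic functions are thus nonnegative on all of $F$ by definition. By the strong Markov property, a regular harmonic function satisfies $f(x) = \ex^x f(X_\sigma)$ for $\sigma \le \tau_U$. Similarly, for bounded $\varphi$,
\begin{align}
\label{eq:dynkin}
  G_U \varphi(x) & = \ex^x \int_0^\sigma \varphi(X_t) \, dt + \ex^x G_U \varphi(X_\sigma) \, , & \sigma \le \tau_U \, .
\end{align}
So $|L G_U \varphi| \le \norm{\varphi}$ in $U$, and $G_U \varphi$ is superharmonic in $U$ if $\varphi \ge 0$. If $g$ is superharmonic, so is $\min(g, n)$. When proving lower bounds for $g$ we may therefore assume that $g$ is bounded.

\medskip

\noindent\textit{3. Exit distributions.}
The first estimate below corresponds to Lemma~3 of~\cite{kk10}. For another approach without cutoff functions, see~\cite[Section~3.1]{cc24}.

\begin{lemma}
\label{lem:escape}
For every $x \in F$, $r > 0$ and every stopping time $\sigma$,
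\begin{align}
\label{eq:escape}
  \pr^x(\tau_{B(x, r)} \le \sigma) & \le C r^{-\alpha} \, \ex^x \sigma \, .
\end{align}
If $U \sub B(\xi, r)$ is open, then
\begin{align}
\label{eq:escape:lower}
  \pr^x(X(\tau_U) \notin B(\xi, r)) & \ge c \, r^{-\alpha} s_U(x) \, .
\end{align}
\end{lemma}

\begin{proof}
For $0 < h \le r^\alpha$ and $k \ge 0$ let $E_k = \set{k h < \sigma, \; \varrho(X_{k h}, X_{k h + h}) \ge r}$. By~\eqref{eq:tail},
\begin{align}
\label{eq:discrete}
  c_0^{-1} r^{-\alpha} \, \ex^x \sigma \le \sum_k \pr^x(E_k) & \le c_0 \, r^{-\alpha} (\ex^x \sigma + h) \, .
\end{align}
Use this with $\sigma = \tau_U$ and with $2 r$ in place of $r$. On $E_k$ we have $X_{k h + h} \notin B(\xi, r)$, and hence $k + 1 = \lceil \tau_U / h \rceil$. The events $E_k$ are therefore disjoint, and $X(h \lceil \tau_U / h \rceil)$ lies in the closed set $B(\xi, r)^c$ with probability at least $c \, r^{-\alpha} s_U(x)$. Letting $h \to 0$ gives~\eqref{eq:escape:lower} by right continuity.

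Now let $\sigma$ be arbitrary. If a jump longer than $r$ occurs in $(0, \sigma]$, then for all sufficiently small $h$ some $E_k$ occurs. By~\eqref{eq:discrete} and Fatou's lemma, such a jump has probability at most $c_0 r^{-\alpha} \ex^x \sigma$.

Write $T_r = \tau_{B(x, r)}$. If $T_r \le t$, then $X_t$ is at distance at least $r / 2$ from $x$ or from $X(T_r)$. Hence $\pr^x(T_r \le t) \le C t r^{-\alpha}$ for all $x$, by~\eqref{eq:tail} and the strong Markov property.

Let $\eps > 0$ and suppose that $T_{3 r} \le \sigma$. Then either $\sigma > \eps r^\alpha$, or there is a jump longer than $r$ in $(0, \sigma]$, or else $T_r \le \sigma$ and the process leaves $B(X(T_r), r)$ within time $\eps r^\alpha$ after $T_r$. Thus $a(r) = r^\alpha \pr^x(T_r \le \sigma)$ satisfies
\begin{align*}
  a(3 r) & \le 3^\alpha (\eps^{-1} + c_0) \, \ex^x \sigma + C \eps \, a(r) \, .
\end{align*}
Choose $\eps$ with $C \eps = \frac{1}{2}$ and iterate. Since $a(r) \to 0$ as $r \to 0$, we obtain~\eqref{eq:escape}.
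\end{proof}

Taking $\sigma = \tau_{B(x, r)}$ in~\eqref{eq:escape} gives
\begin{align}
\label{eq:time:lower}
  s_{B(x, r)}(x) & \ge c \, r^\alpha \, .
\end{align}
Next, let $D$ be open and $U = D \cap B(\xi, R)$. Suppose that $|L f| \le a$ in $U$ and $f = 0$ on $B(\xi, R) \setminus D$. Then $|f(x)| \le a \, s_U(x) + \norm{f} \pr^x(X(\tau_U) \notin B(\xi, R))$, so
\begin{align}
\label{eq:upper}
  |f(x)| & \le C (a + R^{-\alpha} \norm{f}) \, s_U(x) \, , & x \in B(\xi, \tfrac{3}{4} R) \, .
\end{align}

We also need the weak Harnack inequality, which has a standard proof.

\begin{lemma}
\label{lem:weak}
There is $N \ge 2$ such that if $g$ is superharmonic in $B(y, N r)$, then $g \ge c \, \avg{g}_{B(y, r)}$ on $B(y, r)$.
\end{lemma}

\begin{proof}
Let $B = B(y, N r)$, $2 t = (2 c_0 r)^\alpha$, $\varphi = g \ind_{B(y, r)}$ and $x \in B(y, r)$. By~\eqref{eq:escape}, $\pr^z(\tau_B \le t) \le C N^{-\alpha}$ for $z \in B(y, r)$. With $P_t = P^F_t$ we have
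\begin{align*}
  P_{2 t} \varphi - P^B_{2 t} \varphi & = (P_t - P^B_t) P_t \varphi + P^B_t (P_t - P^B_t) \varphi \, .
\end{align*}
By~\eqref{eq:density}, the first term at $x$ is at most $C N^{-\alpha} r^{-d} \int \varphi \, d\mu$. The same bound holds for the second, because $\int (P_t - P^B_t) \varphi \, d\mu = \int \varphi(z) \pr^z(\tau_B \le t) \, \mu(dz)$ by symmetry. On the other hand, $P_{2 t} \varphi(x) \ge c \, r^{-d} \int \varphi \, d\mu$. For large $N$ we get $g(x) \ge P^B_{2 t} \varphi(x) \ge c \, \avg{g}_{B(y, r)}$.
\end{proof}

\medskip

\noindent\textit{4. Domains.}
Let $D \ne F$ be a nonempty open set.

\begin{definition}
\label{def:domain}
The set $D$ is \emph{fat} if there are $\kappa \in (0, 1)$ and $r_0 > 0$ such that $D \cap B(\xi, r)$ contains a ball of radius $\kappa r$ whenever $\xi \in \overline{D}$ and $r \le r_0$. It is \emph{uniform} if, in addition, any $x, y \in D$ with $\varrho(x, y) \le r \le r_0$ are joined by a curve of length at most $r / \kappa$ on which $\delta \ge \kappa \min(\delta(x), \delta(y), r)$.
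\end{definition}

Uniform domains in the usual sense have these properties. Examples include bounded Lipschitz domains, circular cones, and the interior of a cell of the Sierpi{\'n}ski triangle. Both properties pass to products.

\begin{lemma}
\label{lem:layer}
Let $D$ be fat and $V_\rho = \set{x \in D : \delta(x) < \rho}$. For small $\rho$,
\begin{align*}
  \pr^x(\tau_{V_\rho} > t) & \le C \exp(-c \, t \rho^{-\alpha}) \, , & \ex^x \tau_{V_\rho} & \le C \rho^\alpha \, .
\end{align*}
\end{lemma}

\begin{proof}
For $x \in V_\rho$ choose $B(A, 2 \rho) \sub D \cap B(x, 2 \rho / \kappa)$. The ball $B(A, \rho)$ is disjoint from $V_\rho$. By~\eqref{eq:density}, the process lies in this ball at time $(2 c_0 \rho / \kappa)^\alpha$ with probability at least $c$. Now apply the Markov property.
\end{proof}

\begin{lemma}
\label{lem:chain}
Let $D$ be uniform, $K_0 = 2 + 2 / \kappa$, $\theta \in (0, 1)$ and $r \le r_0 / 2$. If $g$ is superharmonic in $D \cap B(\xi, K_0 r)$, and $x, y \in B(\xi, r)$ satisfy $\delta(x), \delta(y) \ge \theta r$, then
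\begin{align*}
  g(x) & \ge c(\theta) \inf_{B(y, \theta r)} g \, .
\end{align*}
\end{lemma}

\begin{proof}
Join $y$ to $x$ by a curve of length at most $2 r / \kappa$ on which $\delta \ge \kappa \theta r$. Let $\rho = \kappa \theta r / (2 N)$. Choose points $y = z_0, \dots, z_n = x$ on the curve with $\varrho(z_i, z_{i + 1}) \le \rho$ and $n \le C(\theta)$. Each ball $B(z_i, 2 N \rho)$ lies in $D \cap B(\xi, K_0 r)$. Lemma~\ref{lem:weak} for $B(z_i, 2 \rho)$ gives $\inf_{B(z_{i + 1}, \rho)} g \ge c \inf_{B(z_i, \rho)} g$.
\end{proof}

\section{Estimates of harmonic functions}
\label{sec:harmonic}

In the next two lemmas $D$ is uniform and satisfies~\eqref{eq:criterion}, $K = 4 K_0$, $\xi \in \overline{D}$, and $r$ is small. We choose a ball $B(A, \kappa r) \sub D \cap B(\xi, r)$ and put
\begin{align}
\label{eq:sets}
  U & = D \cap B(\xi, K r) \, , & W & = B(A, \kappa r / N) \, .
\end{align}
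We also fix $\beta < \beta_1 < \beta_2 < \alpha$. The first lemma converts the bound on exit times into a bound on all superharmonic functions.

\begin{lemma}
\label{lem:hopf}
If $g$ is superharmonic in $U$, then
\begin{align*}
  g(x) & \ge c \min(1, \delta(x) / r)^{\beta_2} \, \avg{g}_W \, , & x \in D \cap B(\xi, 3 r) \, .
\end{align*}
\end{lemma}

\begin{proof}
Fix $\eta \in (\beta_1 / \beta_2, 1)$. A large constant $M_0$, with $M_0^\eta \ge 2$, is chosen below. We first find $M_1 > M_0$ such that for each $x \in D$ with $M_1 \delta(x) \le r$ there is $m \in [M_0, M_1]$ satisfying
\begin{align}
\label{eq:survival}
  \pr^x(\tau_D > (m \delta(x))^\alpha) & \ge m^{-\beta_1} \, .
\end{align}
Suppose there is no such $m$, and let $R = M_1 \delta(x)$. By~\eqref{eq:time:upper} and the Markov property,
\begin{align*}
  \ex^x \tau_{D \cap B(x, R)} & \le \int_0^{R^\alpha} \pr^x(\tau_D > t) \, dt + C R^\alpha \pr^x(\tau_D > R^\alpha) \\
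  & \le \delta(x)^\alpha \bigl(M_0^\alpha + C M_1^{\alpha - \beta_1}\bigr) \, .
\end{align*}
By~\eqref{eq:criterion} the left side is at least $c \, \delta(x)^\alpha M_1^{\alpha - \beta}$. This is a contradiction when $M_1$ is large in terms of $M_0$.

Given $x$ and $m$ as in~\eqref{eq:survival}, let $\rho = m^\eta \delta(x)$ and $B = B(x, m^2 \delta(x))$. Consider the event
\begin{align*}
  E & = \set{\tau_{V_\rho} \le (m \delta(x))^\alpha < \tau_D \, , \; \tau_{V_\rho} < \tau_B} \, .
\end{align*}
By Lemma~\ref{lem:layer}, and by~\eqref{eq:escape} with $\sigma = \tau_{V_\rho}$,
\begin{align*}
  \pr^x(E) & \ge m^{-\beta_1} - C \exp(-c \, m^{\alpha (1 - \eta)}) - C m^{-\alpha} \ge m^{-\eta \beta_2} \, ,
\end{align*}
provided $M_0$ is large. On $E$ the point $X(\tau_{V_\rho \cap B})$ lies in $B \cap \set{\delta \ge \rho}$. Suppose that $B \sub B(\xi, 4 r)$. Then $g(x) \ge \ex^x(g(X(\tau_{V_\rho \cap B})) \, ; \, E)$, so $g(x) \ge \pr^x(E) \, g(x')$ for some $x' \in B \cap \set{\delta \ge \rho}$. This point satisfies
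\begin{align}
\label{eq:step}
  \varrho(x, x') & < M_1^2 \delta(x) \, , & \delta(x') & \ge 2 \delta(x) \, , & \frac{g(x)}{\delta(x)^{\beta_2}} & \ge \frac{g(x')}{\delta(x')^{\beta_2}} \, .
\end{align}

Let $\theta = \min(1 / (2 M_1^2), \kappa / N)$. Start from $x \in D \cap B(\xi, 3 r)$, and repeat the step~\eqref{eq:step} as long as $\delta < \theta r$. Since $\delta$ at least doubles each time, the radii of the balls used add up to at most $2 M_1^2 \theta r \le r$. So these balls stay in $B(\xi, 4 r)$. We stop at a point $z \in B(\xi, 4 r)$ with $\theta r \le \delta(z) \le \delta(x) + r$, and
\begin{align*}
  g(x) & \ge (\delta(x) / \delta(z))^{\beta_2} g(z) \ge c \min(1, \delta(x) / r)^{\beta_2} g(z) \, .
\end{align*}
Finally, Lemma~\ref{lem:chain} with radius $4 r$ and Lemma~\ref{lem:weak} give $g(z) \ge c \inf_W g \ge c \, \avg{g}_W$.
\end{proof}

Because $\beta_2 < \alpha$, this rough bound improves to the sharp one.

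\begin{lemma}
\label{lem:box}
If $g$ is superharmonic in $U$, then
\begin{align}
\label{eq:box}
  g(x) & \ge c \, r^{-\alpha} s_U(x) \, \avg{g}_W \, , & x \in B(\xi, 2 r) \, .
\end{align}
\end{lemma}

\begin{proof}
We may assume that $\avg{g}_W = r^\alpha$. For $k \ge 0$ define
\begin{align*}
  R_k & = \bigl(2 + \tfrac{1}{k + 1}\bigr) r \, , &
  Z_k & = B(\xi, R_k) \cap \set{\delta \ge 2^{-k} r} \, , &
  a_k & = \sup_{Z_k} \frac{s_U}{g} \, ,
\end{align*}
with $\sup \varnothing = 0$. By Lemma~\ref{lem:hopf} and~\eqref{eq:time:upper}, $a_0 \le C$.

Let $x \in Z_{k + 1} \setminus Z_k$, and let $\sigma$ be the exit time from $V_{2^{-k} r} \cap B(\xi, R_k)$. The point $X_\sigma$ lies outside $D$, outside $B(\xi, R_k)$, or in $Z_k$. Also $R_k - R_{k + 1} \ge r (k + 2)^{-2}$. Therefore~\eqref{eq:dynkin}, \eqref{eq:escape} and Lemma~\ref{lem:layer} give
\begin{align*}
  s_U(x) & \le \ex^x \sigma + C r^\alpha \, \pr^x(X_\sigma \notin B(\xi, R_k)) + a_k \, \ex^x g(X_\sigma) \\
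  & \le C (k + 2)^{2 \alpha} \, 2^{-k \alpha} r^\alpha + a_k \, g(x) \, .
\end{align*}
By Lemma~\ref{lem:hopf}, $g(x) \ge c \, 2^{-k \beta_2} r^\alpha$. Hence $a_{k + 1} \le a_k + C (k + 2)^{2 \alpha} 2^{-k (\alpha - \beta_2)}$, and the sequence $(a_k)$ is bounded by a constant. Every point of $D \cap B(\xi, 2 r)$ belongs to some $Z_k$.
\end{proof}

A duality argument now replaces $W$ by the whole of $D \cap B(\xi, r)$. It uses no regularity of $D$.

\begin{lemma}
\label{lem:lower}
Let $D$ be any open set, $K \ge 4$ and $B(A, \kappa r) \sub D \cap B(\xi, r)$. Define $U$ and $W$ by~\eqref{eq:sets}. If~\eqref{eq:box} holds for all $g$ superharmonic in $U$, then for all such $g$,
\begin{align}
\label{eq:lower}
  g(x) & \ge c \, r^{-\alpha} s_U(x) \, \avg{g \ind_D}_{B(\xi, r)} \, , & x \in B(\xi, 2 r) \, .
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:time:lower}, $\avg{G_U \ind_W}_W \ge c \, r^\alpha$. So~\eqref{eq:box} gives $s_U \le C G_U \ind_W$ on $B(\xi, 2 r)$. Let $E = D \cap B(\xi, r)$. Then
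\begin{align}
\label{eq:domination}
  G_U \ind_E & \le C \, G_U \ind_W
\end{align}
on $\overline{E}$, and trivially off $U$. Applying~\eqref{eq:dynkin} with the exit time from $U \setminus \overline{E}$ shows that~\eqref{eq:domination} holds everywhere.

Let $g$ be bounded and superharmonic in $U$. The function $\varphi_t = (g - P^U_t g) / t$ is nonnegative on $U$, and $G_U \varphi_t = \frac{1}{t} \int_0^t P^U_u g \, du$ tends to $g$ in $L^1(U)$ as $t \to 0$. By symmetry and~\eqref{eq:domination},
\begin{align*}
  \int_E G_U \varphi_t \, d\mu = \int_U \varphi_t \, G_U \ind_E \, d\mu & \le C \int_U \varphi_t \, G_U \ind_W \, d\mu = C \int_W G_U \varphi_t \, d\mu \, .
\end{align*}
Thus $\int_E g \, d\mu \le C \int_W g \, d\mu$, and~\eqref{eq:lower} follows from~\eqref{eq:box}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bhi}]
Suppose that~\eqref{eq:criterion} holds. By Lemmas~\ref{lem:box} and~\ref{lem:lower}, $g$ satisfies~\eqref{eq:lower}. Together with~\eqref{eq:upper} for $f$, with $R = K r$ and $a = 0$, this gives~\eqref{eq:bhi}.

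For the converse, write $e_x(\rho) = \ex^x \tau_{D \cap B(x, \rho)}$. It suffices to find constants $Q > 1$ and $c, C > 0$ such that
\begin{align}
\label{eq:gain}
  e_x(Q \rho) & \ge (1 + c) \, e_x(\rho) & \text{for all small } \rho \ge C \delta(x) \, .
\end{align}
Indeed, $e_x$ is nondecreasing and $e_x(\delta(x)) \ge c \, \delta(x)^\alpha$ by~\eqref{eq:time:lower}. Iterating~\eqref{eq:gain} gives $e_x(\rho) \ge c \, \delta(x)^\alpha (\rho / \delta(x))^\eps$ for some $\eps \in (0, \alpha)$ and all small $\rho \ge \delta(x)$. This is~\eqref{eq:criterion} with $\beta = \alpha - \eps$.

Assume~\eqref{eq:bhi} with some $K$. Let $x \in D$, and let $r \ge \delta(x)$ be small. Put $M = (K + 3) / \kappa$, $U = D \cap B(x, K r)$, $U' = D \cap B(x, K_0 M r)$, and
\begin{align*}
  f(y) & = \pr^y(X(\tau_U) \notin B(x, K r)) \, , &
  g(y) & = \ex^y s_{U'}(X(\tau_U)) = \ex^y(\tau_{U'} - \tau_U) \, .
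\end{align*}
Both functions are bounded, regular harmonic in $U$, and zero on $B(x, K r) \setminus D$. Moreover, $g$ is superharmonic in $U'$, because the first visit to $U^c$ after a stopping time occurs no earlier than $\tau_U$.

Choose $B(A', (K + 3) r) \sub D \cap B(x, M r)$. Then $\varrho(x, A') \ge \delta(A') - \delta(x) \ge (K + 2) r$. So $B(A', r)$ is disjoint from $U$, and on this ball $g = s_{U'} \ge c \, r^\alpha$. Next choose $B(A, \kappa r) \sub D \cap B(x, r)$. By Lemma~\ref{lem:chain} with radius $M r$, we have $g \ge c \, r^\alpha$ on $B(A, \kappa r / 2)$. Hence $\avg{g}_{B(x, r)} \ge c \, r^\alpha$. Now~\eqref{eq:bhi} with $\xi = x$ and~\eqref{eq:escape:lower} give
\begin{align*}
  s_{U'}(x) - s_U(x) = g(x) & \ge c \, r^\alpha f(x) \ge c \, s_U(x) \, .
\end{align*}
This is~\eqref{eq:gain} with $\rho = K r$.
\end{proof}

\section{Structure of harmonic functions}
\label{sec:structure}

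In this section we use only three properties of $D$: it is fat, it satisfies~\eqref{eq:criterion}, and~\eqref{eq:lower} holds with some $K \ge 4$ for all $\xi \in \overline{D}$ and all small $r$. By Section~\ref{sec:harmonic}, these hold under the assumptions of Theorem~\ref{th:structure}.

Fix $\xi_0 \in \overline{D}$ and a small $R$, and let $s = s_{D \cap B(\xi_0, R)}$. Given $\xi \in D \cap B(\xi_0, R / 2)$, define for $k \ge 0$
\begin{gather*}
  \rho_k = \tfrac{1}{4} K^{-k} R \, , \qquad B_k = B(\xi, \rho_k) \, , \qquad s_k = s_{D \cap B_k} \, , \\
  M_k = \sup_{B_k} s \, , \qquad m_k = \avg{s}_{B_k} \, , \qquad q = K^{\beta - \alpha} < 1 \, .
\end{gather*}
Let $x \in B_{k + 1}$, let $\sigma$ be a finite stopping time, and let $w \ge 0$ be bounded. Splitting $B_k^c$ into annuli and using~\eqref{eq:escape}, we get
\begin{align}
\label{eq:annuli}
  \ex^x(w(X_\sigma) \, ; \, X_\sigma \notin B_k) & \le C \, \ex^x \sigma \, \Bigl(R^{-\alpha} \norm{w} + \sum_{j < k} \rho_j^{-\alpha} \sup_{B_j} w\Bigr) \, .
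\end{align}
The following Carleson estimate takes the place of Lemma~4 of~\cite{kk10}.

\begin{lemma}
\label{lem:carleson}
For $0 \le j \le k$ we have $R^\alpha \le C K^{\beta k} m_k$ and $M_j \le C K^{\beta (k - j)} m_k$.
\end{lemma}

\begin{proof}
Write $\tilde{m}_k = K^{\beta k} m_k$ and $\tilde{M}_k = K^{\beta k} M_k$. Since $D$ is fat, $B_k$ contains a ball $B'$ of radius $\kappa \rho_k / 2$ on which $\delta \ge \kappa \rho_k / 2$. By~\eqref{eq:criterion} and~\eqref{eq:time:lower},
\begin{align*}
  \ex^x \tau_{D \cap B(x, \rho_j)} & \ge c \, \rho_j^\alpha K^{-\beta (k - j)} \, , & x \in B' \, , \; 0 \le j \le k \, .
\end{align*}
For $j = 0$ the left side is at most $s(x)$, so $\tilde{m}_k \ge c R^\alpha \ge c \, \tilde{m}_0$. For $j \ge 1$ it is at most $s_{j - 1}(x)$, and~\eqref{eq:lower} gives $s \ge c \, \rho_j^{-\alpha} s_{j - 1} m_j$ on $B_j$. Averaging over $B'$, we obtain
\begin{align}
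\label{eq:growth}
  \tilde{m}_k & \ge c R^\alpha \, , & \tilde{m}_k & \ge c \, \tilde{m}_j \, , & 0 \le j \le k \, .
\end{align}

Now let $1 \le i \le k$, $x \in D \cap B_i$ and $\eps \in (0, 1)$. Put $t = \eps \rho_i^\alpha$ and $\sigma = \min(t, \tau_{D \cap B_{i - 1}})$. If $X_\sigma \in B_{i - 1}$ and $s(X_\sigma) \ne 0$, then $\sigma = t$. Hence by~\eqref{eq:dynkin}, \eqref{eq:density} and~\eqref{eq:annuli},
\begin{align*}
  s(x) & \le t + C \eps^{-d/\alpha} m_{i - 1} + C t \Bigl(1 + \sum_{j < i - 1} \rho_j^{-\alpha} M_j\Bigr) \, .
\end{align*}
Multiply by $K^{\beta i}$ and use~\eqref{eq:growth}. With $\Theta = \max_{j \le k} \tilde{M}_j$, this gives
\begin{align*}
  \tilde{M}_i & \le C \eps^{-d/\alpha} \tilde{m}_k + C \eps \sum_{j < i} q^{i - j} \tilde{M}_j \le C \eps^{-d/\alpha} \tilde{m}_k + C \eps \, \Theta \, .
\end{align*}
Also $\tilde{M}_0 \le C R^\alpha \le C \tilde{m}_k$. The constants do not depend on $\eps$. Choosing $C \eps \le \frac{1}{2}$, we conclude that $\Theta \le C \tilde{m}_k$.
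\end{proof}

We can now reduce oscillations, following the scheme of~\cite{b97}.

\begin{proposition}
\label{prop:holder}
There is $\gamma > 0$ with the following property. If $|L f| \le a$ in $D \cap B(\xi_0, R)$ and $f = 0$ on $B(\xi_0, R) \setminus D$, then
\begin{align*}
  \abs{\frac{f(x)}{s(x)} - \frac{f(y)}{s(y)}} & \le C (a + R^{-\alpha} \norm{f}) \expr{\frac{\varrho(x, y)}{R}}^\gamma , & x, y \in D \cap B(\xi_0, R / 2) \, .
\end{align*}
\end{proposition}

\begin{proof}
Assume that $a + R^{-\alpha} \norm{f} = 1$, and take $\xi = x$. Let $h_k = \rho_k^{-\alpha} m_{k + 1} s_k$. By Lemma~\ref{lem:carleson},
\begin{align}
\label{eq:hk}
  s_k & \le C q^k h_k \, , & \rho_j^{-\alpha} M_j \, s_k & \le C q^{k - j} h_k \, , & j \le k \, .
\end{align}
Using~\eqref{eq:dynkin} and~\eqref{eq:annuli} with $\sigma = \tau_{D \cap B_k}$, we deduce that
\begin{align}
\label{eq:shk}
  s & \le C h_k \quad \text{on } B_{k + 1} \, .
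\end{align}

By~\eqref{eq:upper}, $|f| \le C_1 s$ on $B(\xi_0, \frac{3}{4} R) \supseteq B_0$, with $C_1 \ge 1$. We will choose $\lambda \in (q, 1)$ and $k_0$, and put $\Lambda = 2 C_1 \lambda^{-k_0}$. We construct nested intervals $I_k = [a_k, b_k]$ of length $\Lambda \lambda^k$ such that $f / s \in I_k$ on $D \cap B_k$. This proves the proposition with $K^{-\gamma} = \lambda$. For $k \le k_0$ we take intervals centered at zero.

Let $k \ge k_0$, and suppose that $I_0, \dots, I_k$ are constructed. The functions $f - a_k s$ and $b_k s - f$ add up to $\Lambda \lambda^k s$. So one of them, call it $w$, satisfies $\avg{w}_{B_{k + 1}} \ge \frac{1}{2} \Lambda \lambda^k m_{k + 1}$. We have $w \ge 0$ on $B_k$, $|L w| \le 2 \Lambda$ in $D \cap B_k$, and $\norm{w} \le C \Lambda R^\alpha$. Since the intervals are nested, the negative part of $w$ satisfies
\begin{align*}
  w^- & \le \Lambda \lambda^k (\lambda^{j - k} - 1) M_j \quad \text{on } B_j \, , & j < k \, .
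\end{align*}
Define
\begin{align*}
  v(z) & = \ex^z w^-(X(\tau_{D \cap B_k})) + 2 \Lambda s_k(z) \, .
\end{align*}
The function $w + v$ equals $w^+$ off $D \cap B_k$. It is therefore nonnegative on $F$, and it is superharmonic in $D \cap B_k$. By~\eqref{eq:lower}, $w + v \ge c_1 \Lambda \lambda^k h_k$ on $B_{k + 1}$. On the other hand, \eqref{eq:annuli} and~\eqref{eq:hk} give
\begin{align*}
  v & \le C_2 \Lambda \lambda^k h_k \Bigl((q / \lambda)^{k_0} + \sum_{i = 1}^\infty q^i (\lambda^{-i} - 1)\Bigr) \quad \text{on } B_{k + 1} \, .
\end{align*}
Here $c_1$ and $C_2$ do not depend on $\lambda$ or $k_0$. If the expression in parentheses is at most $c_1 / (2 C_2)$, then~\eqref{eq:shk} gives $w \ge c_2 \Lambda \lambda^k s$ on $B_{k + 1}$, where $c_2$ is also independent of $\lambda$ and $k_0$.

The series tends to zero as $\lambda \to 1$. So we can choose first $\lambda \ge 1 - c_2$ and then $k_0$ to meet this requirement. On $D \cap B_{k + 1}$ the values of $f / s$ then lie in a subinterval of $I_k$ of length $\Lambda \lambda^{k + 1}$, which we take as $I_{k + 1}$.
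\end{proof}

In the next proof, a function $h : D \to [0, \infty]$, extended by zero, is called \emph{excessive} if $P^D_t h \uparrow h$ as $t \downarrow 0$. Since $P^D_t$ has an absolutely continuous kernel, two excessive functions that agree almost everywhere are equal. For bounded $D$, every excessive function is the increasing limit of potentials $G_D \varphi_n$ with bounded $\varphi_n \ge 0$; see~\cite[Chapter~II, Section~2]{bg68}.

\begin{proof}[Proof of Theorem~\ref{th:structure}]
(i) Let $U = D \cap B(\xi, K r)$. Apply Proposition~\ref{prop:holder} and~\eqref{eq:upper} to $f / s_U$ and $g / s_U$, with $\xi_0 = \xi$ and $R = K r$. By~\eqref{eq:lower}, $g / s_U \ge c \, r^{-\alpha} \avg{g}_{B(\xi, r)}$ on $D \cap B(\xi, r)$. The estimate for the quotient follows.

(ii) Constants may now depend on $D$, and we write $s = s_D$ and $\tau = \tau_D$.

\emph{Step 1: the kernel.} Apply Proposition~\ref{prop:holder} to $G_D \varphi$ and to $s$, in balls of a fixed small radius. Since $s \ge s_U$ for $U \sub D$, and $|G_D \varphi| \le \norm{\varphi} s$, we get
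\begin{align*}
  \abs{\frac{G_D \varphi(x)}{s(x)} - \frac{G_D \varphi(y)}{s(y)}} & \le C \norm{\varphi} \, \varrho(x, y)^\gamma \, , & x, y \in D \, .
\end{align*}
So $y \mapsto M_y = G_D(y, \cdot) / s(y)$ is H{\"o}lder continuous with values in $L^1(D)$, and it extends continuously to $\overline{D}$. We have $\int M_y \, d\mu = 1$ and $P^D_t M_y \le M_y$ almost everywhere. Both facts hold for $y \in D$, the second by symmetry, and they pass to the limit. Hence $M(x, y) = \lim_{t \downarrow 0} P^D_t M_y(x)$ is a jointly measurable version of $M_y(x)$, excessive in $x$. For bounded $\varphi$ put $T \varphi(y) = \int \varphi M_y \, d\mu$. This is the continuous extension of $G_D \varphi / s$ to $\overline{D}$.

\emph{Step 2: the range of $T$ is dense in $C(\overline{D})$.} The continuous functions $T(1 - P^D_t 1)$ decrease to zero on $\overline{D}$ as $t \downarrow 0$. On $D$ they equal $\ex^y \min(\tau, t) / s(y)$. By Dini's theorem,
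\begin{align*}
  \eps_t = \sup_{y \in D} \frac{\ex^y \min(\tau, t)}{s(y)} & \to 0 \, .
\end{align*}
Let $\psi \in C(\overline{D})$ have modulus of continuity $\omega$, and let $\varphi_t = (s \psi - P^D_t(s \psi)) / t$. Then $T \varphi_t = \frac{1}{t s} \int_0^t P^D_u(s \psi) \, du$ on $D$. For $u \le t$ we have $P^D_u s(y) = s(y) - \ex^y \min(\tau, u)$. Also, by~\eqref{eq:escape},
\begin{align*}
  \pr^y(u < \tau, \; \varrho(y, X_u) \ge \rho) & \le C \rho^{-\alpha} \eps_t \, s(y) \, , & \rho > 0 \, .
\end{align*}
It follows that $|T \varphi_t - \psi| \le \omega(\rho) + C (1 + \rho^{-\alpha}) \norm{\psi} \, \eps_t$. Thus $T \varphi_t \to \psi$ uniformly.

\emph{Step 3: excessive functions.} Let $h$ be excessive and integrable, and let $G_D \varphi_n \uparrow h$. Put $m_n = s \varphi_n \, \mu$. By symmetry, for bounded $\varphi$,
\begin{align*}
  \int T \varphi \, dm_n = \int \varphi \, G_D \varphi_n \, d\mu & \to \int \varphi h \, d\mu \, .
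\end{align*}
Since $T 1 = 1$, the masses of $m_n$ are bounded. By Step~2, $m_n$ converges weakly to the unique finite measure $m$ on $\overline{D}$ such that $\int T \varphi \, dm = \int \varphi h \, d\mu$ for all $\varphi$. This identity means that $h = \int M(\cdot, y) \, m(dy)$ almost everywhere, and hence everywhere in $D$. Conversely, every finite $m$ on $\overline{D}$ gives an integrable excessive function by this formula.

\emph{Step 4: such an $h$ is harmonic if and only if $m(D) = 0$.} For open $V \Subset D$ let $H_V h(x) = \ex^x h(X(\tau_V))$. By~\eqref{eq:dynkin}, $G_D \varphi_n - H_V G_D \varphi_n = G_V \varphi_n$. Hence $H_V h \le h$, and
\begin{align}
\label{eq:defect}
  \int_D (h - H_V h) \, d\mu & = \lim_{n \to \infty} \int \frac{s_V}{s} \, dm_n \, .
\end{align}
The function $s_V / s$ is at most $\ind_V$, and it is bounded away from zero on compact subsets of $V$. If $h$ is harmonic, then~\eqref{eq:defect} gives $m(V) = 0$ for every $V \Subset D$.

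Conversely, if $m(D) = 0$, then $m_n(\overline{V}) \to 0$, so $h = H_V h$ almost everywhere. For $x \in V$ we then have
\begin{align*}
  P^V_t G_D \varphi_n(x) \le P^V_t h(x) = P^V_t H_V h(x) & \le H_V h(x) \, .
\end{align*}
Letting $t \to 0$ and then $n \to \infty$ gives $h(x) \le H_V h(x)$. So $h$ is harmonic.

\emph{Step 5: conclusion.} It remains to show that every $h$ in the statement is excessive and integrable. Take $V_n \Subset D$ increasing to $D$. Then $\tau_{V_n} \uparrow \tau$ by quasi-left continuity. For $\sigma \le \tau$ we have $h(x) \ge \ex^x(h(X_\sigma) \, ; \, \sigma < \tau_{V_n})$, and in the limit $h$ is superharmonic in $D$. For $x \in V_n$,
\begin{align*}
  P^D_t h(x) & \ge \ex^x(h(X(\tau_{V_n})) \, ; \, t < \tau_{V_n}) \uparrow h(x) \quad \text{as } t \downarrow 0 \, ,
\end{align*}
so $h$ is excessive. Since $h$ is finite almost everywhere, \eqref{eq:lower} shows that it is integrable near each point of the compact set $\overline{D}$.
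\end{proof}

\section{Stable processes in $\R^d$ and on products of triangles}
\label{sec:examples}

For a L{\'e}vy process, a bounded open set $U$ and a Borel set $Z \sub U^c$, the Ikeda--Watanabe formula gives
\begin{align}
\label{eq:iw}
  \pr^x(X(\tau_U) \in Z) & \ge \ex^x \int_0^{\tau_U} \nu(Z - X_t) \, dt \, .
\end{align}
In the next proof constants may depend on $\nu$ and on the cones $\Gamma_j$.

\begin{proof}[Proof of Theorem~\ref{th:stable}]
We begin with a sufficient condition for~\eqref{eq:criterion}. Given $Q > 1$, $x \in D$ and a small $r \ge \delta(x)$, let
\begin{align*}
  U & = D \cap B(x, r) \, , & U' & = D \cap B(x, Q r) \, , & Z & = \set{z \notin B(x, r) : B(z, r) \sub U'} \, .
\end{align*}
Suppose that for some fixed $Q$ and all such $x$ and $r$,
\begin{align}
\label{eq:visible}
  \nu(Z - y) & \ge c \, r^{-\alpha} \, , & y \in U \, .
\end{align}
Then~\eqref{eq:dynkin}, \eqref{eq:time:lower} and~\eqref{eq:iw} give $s_{U'}(x) - s_U(x) \ge c \, r^\alpha \pr^x(X(\tau_U) \in Z) \ge c \, s_U(x)$. This is~\eqref{eq:gain}, which implies~\eqref{eq:criterion}.

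\smallskip

(i) Choose compact sets $Z_j \sub \Gamma_j \setminus \set{0}$ with $\nu(Z_j) > 0$. After a dilation, $|z| \ge 2$ and $B(z, 1) \sub \Gamma_j$ for all $z \in Z_j$. Take $Q$ such that $Z_j \sub B(0, Q - 2)$ for all $j$. If $Q r \le R$, then for each $y \in U$ there is $j$ with $y + r Z_j \sub Z$. Since $\nu(r Z_j) = r^{-\alpha} \nu(Z_j)$, we have~\eqref{eq:visible}, and Theorem~\ref{th:bhi} applies.

\smallskip

(ii) Let $\xi = 0$ and $\Gamma = \set{x : x \cdot e > |x| \cos \omega}$. Put
\begin{align*}
  \Phi(x) & = (x \cdot e)^2 - |x|^2 \cos^2 \omega \, , & w & = \Phi_+^{\alpha/2} \, \ind_\Gamma \, .
\end{align*}
We claim that $w$ is superharmonic in every bounded open subset of $\Gamma$. The generator has the form
\begin{align*}
  \mathcal{A} w(x) & = \int_{|\theta| = 1} \int_0^\infty \bigl(w(x + t \theta) + w(x - t \theta) - 2 w(x)\bigr) \frac{dt}{t^{1 + \alpha}} \, \zeta(d\theta) \, ,
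\end{align*}
where the spectral measure $\zeta$ gives no mass to $\Gamma \cup (-\Gamma)$. Thus $\Phi(\theta) \le 0$ for $\zeta$-almost all $\theta$, and then $t \mapsto \Phi(x + t \theta)$ is concave. For $x \in \Gamma$ it follows that
\begin{align*}
  w(x + t \theta) & \le \bigl(\Phi(x) + t \, \theta \cdot \nabla \Phi(x)\bigr)_+^{\alpha/2} \, , & t \in \R \, ,
\end{align*}
with equality at $t = 0$. It is classical that $t_+^{\alpha/2}$ is annihilated on $(0, \infty)$ by the one-dimensional fractional Laplacian of order $\alpha$. So the inner integral is nonpositive, and $\mathcal{A} w \le 0$ in $\Gamma$.

Let $V \Subset \Gamma$. Write $w$ as the sum of a function in $C_c^\infty(\Gamma)$ and a nonnegative function vanishing near $\overline{V}$. Dynkin's formula for the first and the L{\'e}vy system formula for the second give
\begin{align*}
  \ex^x w(X_\sigma) & = w(x) + \ex^x \int_0^\sigma \mathcal{A} w(X_t) \, dt \le w(x) \, , & \sigma \le \tau_V \, .
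\end{align*}
Exhausting $\Gamma$ as in Step~5 above proves the claim.

Suppose that the boundary Harnack inequality holds in $D$. Then~\eqref{eq:criterion} and~\eqref{eq:lower} hold. Applied to $w$ with a fixed small $r$, they give $w(t e) \ge c \, t^\beta$ as $t \downarrow 0$, with $\beta < \alpha$. This is impossible, since $w(t e) = t^\alpha w(e)$.

\smallskip

(iii) If $\supp \nu \ne \R^d$, then $\nu(\Gamma) = 0$ for some circular cone $\Gamma$. By~(ii), the inequality fails in $\Gamma \cap B(0, 1)$.

Now let $\supp \nu = \R^d$. For each $\eps > 0$ the function $z \mapsto \nu(B(z, \eps))$ is positive and lower semicontinuous. By compactness and scaling,
\begin{align}
\label{eq:support}
  \nu(B(z, \eps r)) & \ge c(\eps) \, r^{-\alpha} \, , & |z| \le r \, .
\end{align}
Let $D$ be any open set with $B(A, \kappa r) \sub D \cap B(\xi, r)$. Define $U$ and $W$ by~\eqref{eq:sets} with $K = 4$. Let $W'$ be the closed ball concentric with $W$ and of half its radius. Put $V = U \setminus W'$ and $\pi(x) = \pr^x(X(\tau_V) \in W')$. By~\eqref{eq:iw} and~\eqref{eq:support}, $\pi \ge c \, r^{-\alpha} s_V$. Hence $s_U \le s_V + C r^\alpha \pi \le C r^\alpha \pi$. If $g$ is superharmonic in $U$, Lemma~\ref{lem:weak} gives
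\begin{align*}
  g & \ge \pi \inf_W g \ge c \, r^{-\alpha} s_U \, \avg{g}_W \, .
\end{align*}
This is~\eqref{eq:box}. Lemma~\ref{lem:lower} gives~\eqref{eq:lower}, and with~\eqref{eq:upper} we obtain~\eqref{eq:bhi}.

Finally, let $D$ be fat, $x \in D$, and let $r \ge \delta(x)$ be small. Take $Q = 4 / \kappa$ and a ball $B(A, 4 r) \sub D \cap B(x, Q r)$. Then $|A - x| \ge 3 r$, so $B(A, r) \sub Z$, and~\eqref{eq:support} gives~\eqref{eq:visible}. Thus $D$ has all three properties used in Section~\ref{sec:structure}.
\end{proof}

In our last example the criterion holds even though no jump from a corner of the domain lands in the domain.

\begin{proposition}
\label{prop:triangles}
Let $S$ be the interior of a cell of the infinite Sierpi{\'n}ski triangle, and let $b = \log_2 \frac{5}{3}$. If $2 b < \alpha < d_w$, then the boundary Harnack inequality holds in $S \times S$ for the pair of two independent $\alpha$-stable processes.
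\end{proposition}

\begin{proof}
Each coordinate has the form $Z(Y_t)$, where $(Z_t)$ is the diffusion on the triangle and $(Y_t)$ is an independent $(\alpha / d_w)$-stable subordinator~\cite{kk10}. Let $r = 2^{-n}$ be small, and consider the three cells of side $r$ at the corners of $S$.

Suppose that $x \in S$ lies in the corner cell at a vertex $v$. The probability that $(Z_t)$ reaches one of the other two vertices of this cell before $v$ is harmonic for the diffusion. By the harmonic extension rule on the triangle, it equals $(3 / 5)^k$ at the two other vertices of the subcell of side $2^{-k} r$ at $v$. By the maximum principle it is at least $c \, (\varrho(x, v) / r)^b$.

Started at those two vertices, or at any point of $S$ outside the corner cells, $(Z_t)$ stays in $S$ for time $c \, r^{d_w}$ with probability at least $\frac{1}{2}$. By scaling, the event $Y(r^\alpha) \le c \, r^{d_w}$ has a positive probability independent of $r$. So each coordinate satisfies
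\begin{align*}
  \pr^x(\tau_S > r^\alpha) & \ge c \min(1, \dist(x, S^c) / r)^b \, .
\end{align*}

Now let $D = S \times S$, $x \in D$, $\delta(x) \le r$ and $U = D \cap B(x, r)$. By independence and~\eqref{eq:escape},
\begin{align*}
  c \, (\delta(x) / r)^{2 b} \le \pr^x(\tau_D > r^\alpha) & \le \pr^x(\tau_U > r^\alpha) + \pr^x(\tau_{B(x, r)} \le \tau_U) \le C r^{-\alpha} s_U(x) \, .
\end{align*}
By monotonicity in $r$ and~\eqref{eq:time:lower}, this gives~\eqref{eq:criterion} with $\beta = 2 b$. Theorem~\ref{th:bhi} applies.
\end{proof}

\end{document}
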